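\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\tH}{\widehat{\mathcal H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tp}{\mathrm{top}}
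\newcommand{\tr}{\mathrm{tr}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{Ordinary Calabi-Yau-3 Crystals and the Euler Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the prepotential $Z$ of a divisible ordinary CY3 crystal in characteristic
$p>3$, Stienstra proved that $p^{-3}\vf(Z)-Z$ is integral. We treat the crystals
of ordinary Calabi-Yau threefolds in every characteristic, without assuming
divisibility. Formula (\ref{eq:main}) says that this series is always twice an
integral series plus a constant in $\frac16\ZZ$. Formula (\ref{eq:euler})
identifies the constant in characteristic $3$, up to a universal sign, with one
twelfth of the Euler characteristic. Both prime factors of the denominator
occur in examples.
\end{abstract}

\maketitle

\section*{Introduction}

The deformation ring $A$ of an ordinary Calabi-Yau threefold in characteristic
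$p$ has canonical coordinates $q_1,\ldots,q_h$, and the Yukawa coupling derives
from a prepotential $Z$. Stienstra \cite{St} constructed these from the theory
of ordinary crystals in \cite{D}. His integrality theorem
(\cite{St} thm.~2.4) states that
\begin{equation}\label{eq:old}
p^{-3}\vf(Z)-Z\in A,\qquad\textrm{where}\quad\vf(q_i)=q_i^p .
\end{equation}
It assumes that $p>3$ and that the crystal is \emph{divisible}, i.e. that
Frobenius is divisible by $p^i$ on $\Fil^i$. For $p>3$ the crystal of a
threefold is divisible by Mazur's estimates \cite{Ma}. For $p=2,3$ those
estimates are too weak.

We show that (\ref{eq:old}) is false at both remaining primes, and that only the
constant term is responsible. For every $p$,
$$
p^{-3}\vf(Z)-Z\;\in\;\tfrac16\ZZ+2A .
$$
The factor $2$ matters, since the Yukawa coupling is the third derivative of
$-\frac12Z$. In characteristic $3$ the defect turns out to be topological:
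$$
p^{-3}\vf(Z)-Z\;\equiv\;\pm\frac{\chi}{12}\pmod A ,
$$
where $\chi$ is the Euler characteristic and the sign is universal. So for odd
$p$, Formula (\ref{eq:old}) holds if and only if $\chi/12\in\ZZ_p$. It fails
for \emph{every} ordinary quintic in characteristic $3$, since there
$\chi=-200$. Note that $\chi=2(h^{1,1}-h^{2,1})$, so the crystal $H^3$
determines $h^{1,1}$ modulo $3$. The precise statement is Theorem
\ref{thmmain}. In characteristic $2$ we obtain the optimal denominator, but we
do not identify the constant; see Remark \ref{remopen}.

Let us place this among earlier results. Stienstra's method was carried over to
points of maximal unipotent monodromy in \cite{KSV,V,BV}. The integrality
theorems of \cite{V,BV} for threefolds exclude the primes $2$ and $3$. The
canonical coordinates have been studied by Achinger and Zdanowicz \cite{AZ},
and Brantner and Taelman \cite{BT} construct them in all characteristics. We
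know of no earlier integrality result for the prepotential of an ordinary
threefold with $p\le3$. In \cite{AZ} it is asked whether Frobenius preserves the
whole Hodge filtration of a canonical lift. Moore \cite{Mo} has a rigid
counterexample for $p=7$. By Corollary \ref{cormain}, for $p=3$ every ordinary
threefold with $3\nmid\chi$ is a counterexample. Petrov \cite{P} showed that
the obstruction $\xi$ to lifting Frobenius governs the Sen operator in degree
$p$. Our central point is the evaluation of a class of the same nature:
$\xi^3=\pm\chi$ (Theorem \ref{thmcube}). The result is reminiscent of the term
$\chi\,\zeta(3)$ in the complex prepotential \cite{C}, for the $p$-adic zeta
value at $3$ has the same denominator as $\frac1{12}$. However, we use neither
a degeneration nor a mirror.

Section \ref{sec1} states the theorem and reduces it to a single fibre. Section
\ref{sec2} expresses the defect for $p=3$ by $\xi^3$. Section \ref{sec3}
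computes $\xi^3$ by evaluating one equivariant class on $X\times X\times X$ in
two ways. It borrows the algebra of twisted sectors of a symmetric product from
\cite{LS,FG}, and the link between cyclic powers and the Cartier operator from
\cite{Ka}. Section \ref{sec4} treats $p=2$ with $q$-de Rham cohomology; the
lattice computation there is akin to \cite{BK2} thm.~4.2.

\section{Ordinary CY3 crystals in any characteristic}\label{sec1}

Let $k$ be an algebraically closed field of characteristic $p>0$. Write
$\sigma$ for the Frobenius on Witt vectors.

\begin{definition}\label{defCY}
An \emph{ordinary Calabi-Yau threefold} over $k$ is a connected smooth
projective threefold $X_0$ with $\Omega^3\simeq\cO$ and
$H^1(\cO)=H^2(\cO)=0$, which is ordinary in the sense of \cite{BK} \S7 and has
torsion free crystalline cohomology.
\end{definition}

The Hodge spectral sequence of such an $X_0$ degenerates. By \cite{BT} thm.~A
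its versal deformation $\cX$ has base $A=W(k)[[t_1,\ldots,t_h]]$, with
$h=h^{2,1}$. This family is projective, its canonical bundle is trivial, its
Hodge cohomology is free, and its Kodaira-Spencer map is bijective.

We recall the definitions of \cite{St} \S2 in a form that needs no
divisibility. The module $H=H^3_{dR}(\cX/A)$ is an ordinary Hodge $F$-crystal
with the cup product form $\langle\,,\rangle$. By \cite{D} 1.2.2, 1.3.2, 1.3.6
it has a filtration $U_\bullet$ by subcrystals, opposite to the Hodge
filtration, and $U_i/U_{i-1}$ has a flat basis on which Frobenius acts by
$p^i$. Put $H^i=U_i\cap\Fil^i$. Lift such bases to
$$
e_0\in H^0,\qquad e_1,\ldots,e_h\in H^1,\qquad e'_1,\ldots,e'_h\in H^2,\qquad
e\in H^3,
$$
with $\langle e,e_0\rangle=1$ and $\langle e_i,e'_j\rangle=\delta_{ij}$. Over
the open unit polydisc a unique unipotent triangular change of basis gives flat
sections $\ep_0,\ep_i,\ep'_i,\ep$ on which Frobenius acts by $1,p,p^2,p^3$. The
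functions $\tau_i$ and the \emph{prepotential} $Z$ are defined by
$$
e_i=\ep_i+\tau_i\ep_0,\qquad
e=\ep+\sum\tau_i\ep'_i+\sum\tau'_i\ep_i+\Big(Z+\sum\tau_i\tau'_i\Big)\ep_0 .
$$

Let $\psi$ be a lift of Frobenius to $A$. The corresponding semilinear
Frobenius $F_\psi$ on $H$ maps $\Fil^1$ into $pH$, so
$p^{-1}\psi(\tau_i)-\tau_i\in A$. Taking $\psi(t_j)=t_j^p$ we find
$\tau_i(0)\in pW(k)$ and, by Dwork's lemma, $\exp(\tau_i-\tau_i(0))\in A$.
Hence $\tau_i=\log q_i$ with $q_i\in A$ and $q_i(0)\equiv1\bmod p$. The $q_i$
are unique for odd $p$ and unique up to sign for $p=2$. Since the
Kodaira-Spencer map is bijective, $A=W(k)[[q_1-1,\ldots,q_h-1]]$. Let $\vf$ be
the lift of Frobenius with $\vf(q_i)=q_i^p$, and put $F=F_\vf$. Then
\begin{equation}\label{eq:pairing}
Fe_0=e_0,\qquad Fe_i=pe_i,\qquad \langle e,Fe\rangle=\vf(Z)-p^3Z .
\end{equation}

\begin{theorem}\label{thmmain}
Let $X_0$ be an ordinary Calabi-Yau threefold over $k$, with Euler
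characteristic $\chi$.
\begin{enumerate}
\item For every $p$, and for a suitable choice of the signs of the $q_i$ if
$p=2$, there is an integer $\delta$ such that
\begin{equation}\label{eq:main}
p^{-3}\vf(Z)-Z\;\in\;\frac{\delta}{6}+2A .
\end{equation}
\item If $p=3$, then, with a sign which does not depend on $X_0$,
\begin{equation}\label{eq:euler}
p^{-3}\vf(Z)-Z\;\equiv\;\pm\frac{\chi}{12}\pmod A .
\end{equation}
\item For $p=2$ and for $p=3$ there exist $X_0$ with
$p^{-3}\vf(Z)-Z\notin A$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cormain}
Put $\theta_i=q_i\partial/\partial q_i$ and let
$Y_{ijl}=-\frac12\theta_i\theta_j\theta_lZ$ be the Yukawa coupling. For every
$p$, with the signs chosen as above, there is an $f\in A$ such that
$Y_{ijl}-\vf(Y_{ijl})=\theta_i\theta_j\theta_lf$ for all $i,j,l$. If $p=3$ and
$3\nmid\chi$, then $X_0$ has no lift to $W(k)$ for which $\Fil^3$ is stable
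under Frobenius.
\end{corollary}
\begin{proof}
For the first claim differentiate (\ref{eq:main}). At a point where $\Fil^3$ is
stable we have $e=\ep$, so all $q_i$ equal $1$ and $Z$ vanishes. Then $\vf(Z)$
vanishes there too, and (\ref{eq:euler}) gives $3\mid\chi$.
\end{proof}

We shall prove the theorem on one fibre. Let $\kappa$ be an algebraic closure
of the fraction field of $A/p$. From now on $W=W(\kappa)$ and $K=W[\frac1p]$.
The map $A\to\kappa$ has a unique lift $\iota_\vf:A\to W$ with
$\iota_\vf\vf=\sigma\iota_\vf$, and this lift sends the $q_i$ to Teichm\"uller
elements. Put $X=\cX\otimes_{A,\iota_\vf}W$. Its special fibre $X_\kappa$ is
again an ordinary Calabi-Yau threefold, and $F$ induces the crystalline
Frobenius of $H^3_{dR}(X)$. As $\iota_\vf$ is injective modulo $p$, we have
$A[\frac1p]\cap W=A$. By (\ref{eq:pairing}) \emph{it suffices to prove
(\ref{eq:main}) and (\ref{eq:euler}) for the number
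$p^{-3}\langle e,Fe\rangle$ attached to $X$, with $W$ in place of $A$.}

\section{Frobenius on the volume form}\label{sec2}

In this section $p$ is odd. Here and in the next section, $\pm$ denotes a sign
which does not depend on $X$. Write $\Fr$ for the absolute Frobenius of
$X_\kappa$, $T$ for the tangent sheaf and $C$ for the Cartier operator. Let
$\omega$ be the volume form $e$, and let $\eta\in H^3(X,\cO)$ be its Serre
dual. Up to sign $\eta$ is the image of $e_0$. So modulo $p$ we have
$\Fr^*\eta=\eta$ and, dually, $C\omega=\omega$. Thus
\begin{equation}\label{eq:nu}
\nu:\Fr_*\cO\to\cO,\qquad \nu(f)\,\omega=C(f\omega)
\end{equation}
is a splitting of Frobenius.

Embed $X$ in a projective space $\PP$, and let $\phi$ be the lift of Frobenius
to $\PP$ that raises the coordinates to the $p$-th power. Let $D^n$ be the
completed divided power envelope of $X$ in the product of $n+1$ copies of
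$\PP$, and let $J^n$ be the ideal of $X$. By the filtered Poincar\'e lemma
(\cite{BO} \S\S5--7) the cosimplicial ring $D=D^\bullet$, filtered by the
$J^{[r]}$, computes the de Rham complex with its product and Hodge filtration.
The map $\phi$ induces $F$. Let
$$
\Phi:D\stackrel{\phi}{\longrightarrow}D\longrightarrow\cO_X .
$$
On cohomology $\Phi$ is $F$ modulo $\Fil^1$. In particular
$\Phi(\omega)=\pm\langle e,Fe\rangle\eta$.

Let $M$ be the reduction of $J/J^{[2]}$ modulo $p$. Its normalized complex is
the inclusion of the conormal bundle in $\Omega^1_\PP|_{X_\kappa}$, so
$M\simeq\Omega^1[-1]$. Since $\Phi(J)\subset p\cO$ and
$\Phi(J^{[2]})\subset p^2\cO$, we get a linear map
$\Phi_1=\Phi/p:M\to\Fr_*\cO$. Its class
$$
\xi\in\Ext^1(\Omega^1,\Fr_*\cO)=H^1(X_\kappa,\Fr^*T)
$$
is the usual obstruction to lifting Frobenius modulo $p^2$. The map
$\phi^*/p$ sends the conormal sequence to the Cartier sequence
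\begin{equation}\label{eq:cartier}
0\to B^1\to Z^1\stackrel{C}{\to}\Omega^1\to0 ,
\end{equation}
by $d\circ\Phi_1$ on the left and by the identity on the right. So
(\ref{eq:cartier}) has class $\pm d\xi$.

\begin{lemma}\label{lemfrob}
We have $\nu(\xi)=0$ in $H^1(X_\kappa,T)$. If $p>3$, then
$\langle e,Fe\rangle\in p^3W$. If $p=3$, then $\langle e,Fe\rangle\in9W$ and
\begin{equation}\label{eq:frobcube}
\tfrac29\langle e,Fe\rangle\,\eta=\pm(\Fr^*\omega)(\xi\wedge\xi\wedge\xi)
\qquad\textrm{in}\quad H^3(X_\kappa,\cO).
\end{equation}
\end{lemma}
\begin{proof}
The images $\bar e_i$ of $e_1,\ldots,e_h$ form a basis of
$H^2(X_\kappa,\Omega^1)$. From $Fe_i=pe_i\in\Fil^1$ we get
$\xi(\bar e_i)=0$. Applying $\nu$ and Serre duality gives $\nu(\xi)=0$.

The image of $J^{[r]}$ under $\Phi$ lies in the ideal generated by the $p^n/n!$
with $n\ge r$. This settles $p>3$. For $p=3$ it gives
$\Phi(J^{[3]})\subset9\cO$ and $\Phi(J^{[4]})\subset27\cO$. So modulo $3$ the
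map $\frac29\Phi$ factors through the reduction of $J^{[3]}/J^{[4]}$, which is
the divided power $\Gamma^3M$. It sends $f^{[3]}$ to $\Phi_1(f)^3$, and it
kills $f_1^{[2]}f_2$ and $f_1f_2f_3$. Therefore it is the composite
$$
\Gamma^3M\longrightarrow M^{\otimes3}
\stackrel{\Phi_1^{\otimes3}}{\longrightarrow}\Fr_*\cO ,
$$
where the first arrow is the inclusion of the symmetric tensors. In the derived
category that arrow is a map $\Omega^3[-3]\to(\Omega^1)^{\otimes3}[-3]$. Its
composite with the product $M^{\otimes3}\to\Gamma^3M$, which induces the wedge
product, is the sum over all permutations. Hence the arrow is, up to sign, the
antisymmetrization. This gives (\ref{eq:frobcube}).
\end{proof}

\section{The cube of the obstruction class in characteristic $3$}\label{sec3}

In this section $p=3$. The threefold $X$ may be any connected smooth projective
threefold over $W$ with $H^1(X_\kappa,\cO)=H^2(X_\kappa,\cO)=0$ and with a
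volume form $\omega$ such that $C\omega=\omega$ modulo $3$. Define
$\eta,\nu,\xi$ as before.

\begin{theorem}\label{thmcube}
Put $\xi_0=\xi-\Fr^*\nu(\xi)$. Then
$$
(\Fr^*\omega)(\xi_0\wedge\xi_0\wedge\xi_0)=\pm\chi\,\eta
\qquad\textrm{in}\quad H^3(X_\kappa,\cO).
$$
\end{theorem}

Together with Lemma \ref{lemfrob} this proves Theorem \ref{thmmain} for odd
$p$. For part (3) take a general quintic, which is ordinary by \cite{I}.

All functors below are derived. Let $G=\langle g\rangle$ be cyclic of order
$3$, so that $H^*(G,\ZZ)=\ZZ[u]/(3u)$ with $u$ of degree $2$. For a bounded
complex on $X$ with $G$-action, its \emph{Tate cohomology} $\widehat H^*$ is
its equivariant cohomology with $u$ inverted. The associated sheaves $\tH^*$
are $\cO_{X_\kappa}$-modules. A finite affine cover gives a spectral sequence,
compatible with products,
\begin{equation}\label{eq:ss}
H^a(X,\tH^b)\Rightarrow\widehat H^{a+b}.
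\end{equation}
If $E$ is a perfect complex with locally free cohomology, then
$a\mapsto a^{\otimes3}$ induces
\begin{equation}\label{eq:steenrod}
\tH^*(E^{\otimes3})=\bigoplus_j\Fr^*\mathcal H^j(E)[u^{\pm1}],
\qquad\textrm{with }\Fr^*\mathcal H^j(E)\textrm{ in degree }3j .
\end{equation}
Indeed, locally $E$ is free with zero differential, and $G$ permutes the mixed
tensors in a basis freely. The isomorphism is natural, and it respects products
up to sign.

\medskip
Let $G$ act cyclically on $Y=X^3$ and let $i:X\to Y$ be the diagonal. The form
$\omega$ gives a Gysin map $i_*\cO_X\to\cO_Y[6]$. It is equivariant in a unique
way, because the lower Ext groups vanish. For $\pi\in S_3$ let $\cO_\pi$ be the
structure sheaf of the graph of $\pi$. Translation in the second factor and
composition make $\bigoplus_\pi\Ext^*_{Y\times Y}(\cO_1,\cO_\pi)$ a ring. The
same holds for the equivariant Ext groups with $\pi\in G$. The graphs of $1$
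and $g$ meet in $X$. Restriction to $X$ followed by the Gysin map defines
$$
s:\cO_1\to\cO_X\to\cO_g[6],\qquad s^3\in\Ext^{18}_G(\cO_1,\cO_1).
$$
The highest local Ext sheaf of $\cO_1$ with itself is
$\Lambda^9T_Y\simeq\cO_Y$. We write $\tp$ for the projection onto the highest
local Ext sheaf, here and in similar situations.

\begin{lemma}\label{lemglobal}
In $H^9_G(Y,\cO)$ we have $\tp(s^3)=\pm\chi\cdot i_*\eta$.
\end{lemma}
\begin{proof}
The groups $H^3(Y,\cO)$ and $H^6(Y,\cO)$ are free over $W[G]$, and
$H^9(G,W)=0$. So $H^9_G(Y,\cO)$ injects into $H^9(Y,\cO)$, which is free on
$i_*\eta=\pm\eta^{\boxtimes3}$. We may therefore forget $G$ and work over $K$.

For a transposition $\alpha$ define $s_\alpha\in\Ext^3(\cO_1,\cO_\alpha)$ in
the same way as $s$. These classes act as natural transformations on complexes
on $Y$. Choose $x\in X(K)$, and let $b:\cO\to\cO_x$ and $a:\cO_x\to\cO[3]$ be
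restriction and Gysin map. Then $ab=\pm\eta$, and
$ba=\pm\omega_x^{-1}\in\Lambda^3T_x$.

Suppose $g=\alpha\beta$. Consider the exterior product of two copies of $\cO$
and one copy of $\cO_x$, the latter in the position that is moved by both
transpositions in succession. On this object $s$ and $s_\alpha s_\beta$ both
act as $\pm a\boxtimes b\boxtimes ab\ne0$, with the factors in the same
positions. The group $\Ext^6(\cO_1,\cO_g)=H^0(X,\cO)$ has dimension $1$, so
$s=\pm s_\alpha s_\beta$.

Let $\HH=\Ext^*_{X\times X}(\cO_\Delta,\cO_\Delta)$. It is graded commutative,
with $\HH^0=K$ and $\HH^6=K\,\pt$, where $\tp(\pt)=\eta$. By Serre duality it
is a Frobenius algebra for the functional $\int$ with $\int\pt=1$. Its
superdimension is $\sum(-1)^{j+l}h^j(\Lambda^lT)=-\chi$. The ring
$\Ext^*(\cO_1,\cO_1)=\HH^{\otimes3}$ acts naturally on complexes on $Y\times Y$
through either factor, and on $\cO_\pi$ the two actions differ by $\pi$. Hence
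each $y\in\HH^{\otimes3}$ commutes with $s_\alpha$ in the graded sense, and
$(y-\alpha y)s_\alpha=0$.

It follows that the element $D=s_{(12)}^2\in\HH\otimes\HH$ of degree $6$
satisfies $(y\otimes1)D=(1\otimes y)D$. So $D$ is a scalar multiple of the
Casimir element of $\HH$. To find the scalar, let both act on
$\cO_x\boxtimes\cO$. There $D$ acts as $\pm ba\boxtimes ab$. An element
$y\in\HH^3$ acts on $\cO_x$ as $\pm(\int\eta y)\,\omega_x^{-1}$, so the Casimir
element acts as $\pm\omega_x^{-1}\boxtimes\eta$. Thus the scalar is $\pm1$, and
multiplication in $\HH$ sends $D$ to $\pm\chi\,\pt$.

Finally write $g=\alpha\beta=\beta\gamma=\gamma\alpha$. Then
$$
s^3=\pm s_\alpha s_\beta^2s_\gamma^2s_\alpha=\pm D_{13}D_{12}D_{23}
=\pm\chi\,(\pt\otimes1\otimes1)D_{12}D_{23}=\pm\chi\,\pt^{\otimes3},
$$
because the three factors $\HH$ act in the same way on $D_{12}D_{23}$.
\end{proof}

Now pull back along $i\times1:X\times Y\to Y\times Y$. Every $\cO_\pi$ becomes
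the structure sheaf $\cO_\Gamma$ of the graph of $i$. So $s$ gives an element
$$
\bar s\in\Ext^6_G(\cO_\Gamma,\cO_\Gamma)=H^6_G(X,\cU^{\otimes3}),\qquad
\cU=pr_{1*}\mathcal Hom(\cO_\Delta,\cO_\Delta).
$$
The pull-back of $s^3$ is $\bar s^3$. Indeed, on $X\times Y$ the translation
$1\times g$ is the action of an element of $G$, and so it is trivial on
equivariant Ext groups. The cohomology algebra of $\cU$ is $\Lambda^*T$, and
the dual of $\cU$ is $\cL=\Delta^*\cO_\Delta$. By adjunction $s$ is the
composite
\begin{equation}\label{eq:adj}
(1,g)^*\cO_1\longrightarrow i_*\cO_X\longrightarrow\cO_Y[6]
\end{equation}
of the projection onto $\mathcal H^0$ and the Gysin map. Applying $i^*$ we see
that $\bar s$ is a composite
\begin{equation}\label{eq:factor}
\cL^{\otimes3}\stackrel{m}{\longrightarrow}\cQ
\stackrel{\tr}{\longrightarrow}\cO_X[6],\qquad\cQ=i^*i_*\cO_X .
\end{equation}
The identity of $\cO_\Gamma$ corresponds to $\aug\circ m$, where
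$\aug:\cQ\to\cO_X$ is the projection onto $\mathcal H^0$.

Put $\cA=\Fr^*\Fr_*\cO_{X_\kappa}$. This is the quotient of
$\cP=\cO_{X\times X}$ by $3$ and by the cubes of the functions that vanish on
the diagonal. We have $(\Fr^*\nu)(a\otimes f)=a\,\nu(f)^3$.

\begin{lemma}\label{lemtrace}
The unit map induces $\tH^*(\cQ)=\cA[u^{\pm1}]$. On this sheaf $\tr$ acts as
$c\,u^3\Fr^*\nu$, with a universal constant $c=\pm1$.
\end{lemma}
\begin{proof}
The complex $\cQ$ is the tensor cube of $\cO_\Delta$ over $\cP$. The tensor
cube of the Koszul complex of one function $f$ is
$$
\cP\xrightarrow{f(1+g+g^2)}\cP[G]\xrightarrow{f(1-g)}\cP[G]
\xrightarrow{f\epsilon}\cP ,
$$
where $\epsilon$ is the sum of the coefficients. Take the complex with the same
terms and with differentials $1+g+g^2,\;1-g,\;f^3\epsilon$. It is
quasi-isomorphic to the Koszul complex of $f^3$ with trivial action.
Multiplication by $1,f,f^2,1$ maps it to the displayed complex. The cone is
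built from free $\cP[G]$-modules, so it has no Tate cohomology, even after
tensoring with another complex. Applying this to three local equations of the
diagonal proves the first claim.

The second claim makes sense for any volume form and is \'etale local. If
$\omega$ is replaced by $w\omega$, both maps change by precomposition with
$w^{-3}\otimes w$. So we may take $X=\mathbb A^3_\ZZ$ and
$\omega=dz_1dz_2dz_3$. Put $f_j=1\otimes z_j-z_j\otimes1$. The monomials in the
$f_j$ with exponents at most $2$ form a basis of $\cA$. Both maps lower the
multidegree by $(2,2,2)$. So they kill all these monomials except
$(f_1f_2f_3)^2$, and they agree up to a factor $c\in\FF_3$. Here the diagonal
is linear, and its Koszul resolution splits $\cQ$ equivariantly into its
cohomology sheaves. As $\tr$ is the projection onto one of them, $c\ne0$.
\end{proof}

\begin{lemma}\label{lemext}
Set $u=1$, so that Tate cohomology is graded by parity. The odd Tate cohomology
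sheaf $\cE$ of the fibre of $m$ is an extension
\begin{equation}\label{eq:E}
0\to\cA/\cO_{X_\kappa}\to\cE\to\Fr^*\Omega^1\oplus\Fr^*\Omega^3\to0 .
\end{equation}
There is a universal constant $\lambda\in\FF_3$ such that the part over
$\Fr^*\Omega^1$ is $\lambda$ times the pull-back of (\ref{eq:cartier}) by
$\Fr$.
\end{lemma}
\begin{proof}
The map $m$ makes sense for any ring $O$ flat over $\ZZ$ and any smooth
$O$-algebra $P$ with an augmentation $P\to O$. Take the Hochschild complex of
$P^{\otimes3}$ over $O$ with coefficients in the bimodule twisted by $g$,
project it onto its zeroth homology $P$, and apply
$O\otimes_{P^{\otimes3}}-$. With bar resolutions this is a map of
$G$-complexes which is functorial in $(O,P)$. By (\ref{eq:adj}) we recover $m$
on an affine open set $\mathrm{Spec}\,O$ of $X$ from $P=O\otimes_WO$. Let $I$
be the augmentation ideal.

By (\ref{eq:steenrod}) the even Tate cohomology of the source of $m$ is
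$O/3\oplus\Fr^*\Lambda^2(I/I^2)$. The first summand maps onto the constants of
$\cA$. The second maps to zero. For this it suffices to look at $P=\ZZ[x,y]$.
There its generator has bidegree $(3,3)$, which does not occur in
$\cA=\FF_3[x,y]/(x^3,y^3)$. This gives (\ref{eq:E}).

For $P=\ZZ[x]$ there is a unique element $[x]\in\cE$ of degree $3$ lifting
$\Fr^*x$. By functoriality every $f\in I$ gets a lift $[f]$ of $\Fr^*f$. For
$a\in O$ and $f,f'\in I$ we have
\begin{equation}\label{eq:rules}
[af]=a^3[f],\qquad[ff']=0,\qquad
[f+f']=[f]+[f']+\lambda(f^2f'+ff'^2).
\end{equation}
The first rule follows from uniqueness in degree $3$ for $O=\ZZ[a]$ and
$P=O[x]$. For the others take $P=\ZZ[x,y]$. Then $\cE$ vanishes in bidegree
$(3,3)$. Moreover $[x+y]-[x]-[y]$ is a symmetric element of degree $3$ in
$\cA/\FF_3$, and this defines $\lambda$.

On the other hand $\Fr^*Z^1$ is the module of closed relative $1$-forms of
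$\cA$, and $d$ identifies $\cA/\cO_{X_\kappa}$ with $\Fr^*B^1$. The forms
$f^2df$ lift $\Fr^*f$ and satisfy (\ref{eq:rules}) with $\lambda=1$. Locally
choose $f_1,f_2,f_3\in I$ giving a basis of $I/I^2$. Map $\Fr^*Z^1$ to $\cE$ by
$\lambda$ on $\Fr^*B^1$ and by $f_j^2df_j\mapsto[f_j]$. By (\ref{eq:rules})
this map sends $f^2df$ to $[f]$ for all $f\in I$. So it is independent of the
choice and is defined on all of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcube}]
We compute $\tp(\bar s^3)$ in $\widehat H^9(X,\cO)=H^3(X_\kappa,\cO)u^3$ in two
ways.

By Lemma \ref{lemglobal} it equals $\pm\chi\,i^*i_*\eta$. By Lemma
\ref{lemtrace} the operator $i^*i_*$ acts on the Tate sheaves of $\cO_X$ as
$f\mapsto c\,u^3\nu(f)^3$. Both $\nu$ and Frobenius fix $\eta$. Hence
\begin{equation}\label{eq:first}
\tp(\bar s^3)=\pm\chi\,\eta\,u^3 .
\end{equation}

Next consider
$$
n=\bar s-cu^3=(\tr-cu^3\aug)\circ m .
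$$
On Tate sheaves $m$ has the constants as its image, and $\nu(1)=1$. So $n$
induces zero on these sheaves. By (\ref{eq:steenrod}) the Tate sheaves of
$\cU^{\otimes3}$ and $\cL^{\otimes3}$ are dual, so $n$ vanishes locally. Its
leading term in (\ref{eq:ss}) is therefore a class
$$
n_1\in H^1\big(X,\tH^5(\cU^{\otimes3})\big)
=H^1\big(X_\kappa,\;\Fr^*T\,u\oplus\Fr^*\Lambda^3T\,u^{-2}\big).
$$
The odd Tate sheaf of the fibre of $n$ is an extension of
$\Fr^*\Omega^1\oplus\Fr^*\Omega^3$ by $\cO_{X_\kappa}$. Local null homotopies
of $n$ split it, and their differences represent $n_1$. So its class is
$\pm n_1$. This extension is the push-out of (\ref{eq:E}) along
$c(\Fr^*\nu-\aug)$. Since (\ref{eq:cartier}) has class $\pm d\xi$, Lemma
\ref{lemext} shows that the first component of $n_1$ is $\pm\lambda\xi_0u$.

Tate cohomology is killed by $3$ and $u$ is central, so
$\bar s^3=cu^9+n^3$. The map $\tp$ kills $1$, hence also $u^9$. The element
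$n^3$ lies in the third step of the filtration, where it is represented by
$n_1^3$. The second component of $n_1$ does not contribute to $n_1^3$, because
$\Lambda^jT=0$ for $j>3$. Comparing with (\ref{eq:first}) we find
$$
\lambda\,(\Fr^*\omega)(\xi_0\wedge\xi_0\wedge\xi_0)=\pm\chi\,\eta .
$$
For a lift of an ordinary quintic the right hand side is not zero. So the
universal constant $\lambda$ is $\pm1$.
\end{proof}

\section{Ordinary CY3 crystals in characteristic $2$}\label{sec4}

Now $p=2$. Let $R=W[[\mu]]$ and $z=1+\mu$; we view elements of $R$ as functions
of $z$. The ring $R$ has the $\sigma$-linear endomorphism $\phi(z)=z^2$, and
the $W$-linear automorphisms $\gamma_c(z)=z^c$ for $c\in\ZZ_2^\times$. Let
$R\{-n\}$ be the free module of rank $1$ on whose generator $\phi$ acts by
$(1+z)^n$ and $\gamma_c$ acts by $(\gamma_c(\mu)/c\mu)^n$.

Consider a module $Rv_0\oplus Rv$ with commuting semilinear actions of $\phi$
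and the $\gamma_c$, which fix $v_0$ and satisfy
\begin{equation}\label{eq:wach}
\begin{array}{rcll}
\phi v&=&(1+z)^3v+bv_0,& b\in(1+z)R,\\[.5ex]
\gamma_cv&=&(\gamma_c(\mu)/c\mu)^3v+a_cv_0,\quad& a_c\in\mu R .
\end{array}
\end{equation}
Put $w=\mu^{-3}v$ and $\rho_c=c^3\gamma_c$. Then
$$
\phi w=w+xv_0,\qquad\rho_cw=w+y_cv_0,\qquad\textrm{with}\quad
x=\frac{b}{(z^2-1)^3},\quad y_c\in\mu^{-2}R .
$$

\begin{lemma}\label{lemwach}
We have $b(1)\in4\ZZ+16W$. Modulo $2$ the function $y_5$ has no pole, and its
value at $z=1$ is $b(1)/4$.
\end{lemma}
\begin{proof}
Commutativity of the operators gives
\begin{equation}\label{eq:comm}
(\rho_5-1)x=(\phi-1)y_5,\qquad(\rho_{-1}-1)y_5=(\rho_5-1)y_{-1}.
\end{equation}
Expand at $z=1$ and $z=-1$ by setting $z=\pm\exp t$. In both expansions
$\rho_c$ multiplies $t^j$ by $c^{3+j}$. At $z=1$ we have
$z\mu^{-2}=t^{-2}-\frac1{12}+\ldots$ and $\mu^{-1}=t^{-1}-\frac12+\ldots$\,.
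The polar part of the second equation allows us to write
$$
y_5=4\beta z\mu^{-2}+24\alpha\mu^{-1}+r,\qquad y_{-1}=-2\beta z\mu^{-2}+r',
$$
with $\alpha\in K$, $2\beta\in W$ and $r,r'\in R$. Its constant term gives
\begin{equation}\label{eq:const}
12\alpha=10\beta+r(1)+62r'(1).
\end{equation}
In particular $4\alpha\in W$.

Put $\ell=b(1)/16$. Since $b(-1)=0$, the first equation in (\ref{eq:comm})
shows that the polar parts of $x$ at $1$ and at $-1$ are
$$
\frac{2\ell}{t^3}+\frac{\sigma\beta/4-\beta}{t^2}
+\frac{\sigma\alpha/2-\alpha}{t}
\qquad\textrm{and}\qquad
\frac{\sigma\beta/4}{t^2}+\frac{\sigma\alpha/2}{t}.
$$
For $j\in\ZZ$ the sum of the two residues of $xz^j\,dz/z$ lies in $W$, by
Weierstrass division by $(z^2-1)^3$. That is,
$$
\ell j^2-\beta j-\alpha+(1+(-1)^j)
\Big(\frac{j\,\sigma\beta}{4}+\frac{\sigma\alpha}{2}\Big)\in W .
$$
Taking $j=0$ gives $\sigma\alpha-\alpha\in W$, so $\alpha\in\frac14\ZZ+W$.
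Taking $j=1$ gives $\ell\equiv\alpha+\beta\bmod W$, so $4\ell\in W$. Then $j=2$
gives $\beta\in W$. Hence $\ell\equiv\alpha\bmod W$, which proves the first
claim. Finally $y_5\equiv r\bmod2$, and $r(1)\equiv4\alpha\equiv4\ell\bmod2$ by
(\ref{eq:const}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}\,(1) for $p=2$]
Let $X'$ be the canonical lift of $X_\kappa$ to $W$ in the sense of \cite{BT}
thms.~B and C. Its defining property is that the restriction map in syntomic
cohomology
$$
H^3(X',\ZZ_2(1))\to H^3(X_\kappa,\ZZ_2(1))
$$
is surjective (\cite{Mo} prop.~2.6). By ordinarity the target is the subgroup
of $H^3_{dR}(X')$ where $F=2$ (\cite{BK} \S7).

We use the following properties of the $q$-de Rham cohomology of $X'$ over $R$,
with $q=z$; see \cite{BS} \S\S16--17 and \cite{BL} \S\S2.6, 7.4, 7.5. It is a
perfect complex with commuting actions of $\phi$ and the $\gamma_c$. Modulo
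$\mu$ it is the de Rham cohomology, with $\phi=F$ and $\gamma_c=1$. Its generic
ranks are the \'etale Betti numbers. In our case these equal the de Rham Betti
numbers of $X_\kappa$, so all cohomology groups are free. Let $N$ be the third
one. Then:
\begin{itemize}
\item[(a)] The map $\phi:N\to N/(1+z)N$ factors through $H^3(X',\cO)$. This is
because $\phi$ sends the ideal of a $q$-PD thickening into $(1+z)$.
\item[(b)] A class in $H^3(X',\ZZ_2(n))$ gives an equivariant map
$R\{-n\}\to N$ which lifts its crystalline class.
\item[(c)] Cup product is a perfect pairing $N\times N\to R\{-3\}$; see
\cite{T}.
\end{itemize}
By (b) there are an invariant lift $v_0$ of a basis of the subgroup $F=1$, and
lifts $v_1,\ldots,v_h$ of a basis of the subgroup $F=2$ with
$Rv_i\simeq R\{-1\}$. Modulo $1+z$ we have $\phi v_0=v_0$ and $\phi v_i=0$.
Since $v_0$ generates $H^3(X',\cO)$, (a) shows that the subgroup $F=2$ lies in
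$\Fil^1H^3_{dR}(X')$.

We can now choose the signs. Pull $\cX$ back to $W[[s_1,\ldots,s_h]]$ by the
Taylor expansion $t_j\mapsto\iota_\vf(t_j)+s_j$. The Kodaira-Spencer map is
bijective, so the result is a versal deformation of $X_\kappa$. Hence $X'$ is
the fibre of $\cX$ at some $\iota':A\to W$ congruent to $\iota_\vf$ modulo $2$.
Since $\nabla e_i=d\log q_i\otimes e_0$, parallel transport from $\iota_\vf$ to
$\iota'$ sends $e_i$ to
$$
e_i+\log\big(\iota_\vf(q_i)/\iota'(q_i)\big)\,e_0 .
$$
This class satisfies $F=2$, so it lies in $\Fil^1$. Thus
$\iota'(q_i)/\iota_\vf(q_i)\in\{1,-1\}$. Multiply $q_i$ by this sign and change
$\vf$ accordingly. Then $\iota'$ and $\iota_\vf$ agree on the $q_i$, which form
a $2$-basis of $A/2$. So $\iota'=\iota_\vf$ and $X'=X$.

There is no non-zero $\phi$-equivariant map $R\{-n\}\to R\{-3\}$ for $n<3$. So
$v_0,\ldots,v_h$ span an isotropic direct summand of $N$. Let $E$ be the span
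of $v_1,\ldots,v_h$. Then $E^\perp/E$ is an extension of $R\{-3\}$ by $Rv_0$.
As $e$ is orthogonal to $\Fil^1$, it lifts to an element $v\in E^\perp$ which
maps to the generator of $R\{-3\}$. The module $E^\perp/E$ now has the form
(\ref{eq:wach}). Here $1+z$ divides $b$ by (a), and
$b(1)=\langle e,Fe\rangle$. Lemma \ref{lemwach} gives
$\frac18\langle e,Fe\rangle\in\frac12\ZZ+2W$, which is (\ref{eq:main}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}\,(3) for $p=2$]
We use Schoen's quintic \cite{Sc}
$$
V:\qquad f=x_0^5+\ldots+x_4^5-5x_0x_1x_2x_3x_4=0 .
$$
In characteristic $\ne5$ its singular points are the $125$ translates of
$(1:1:1:1:1)$ under the group of diagonal symmetries. They are non-degenerate,
the Hessian determinant being a power of $5$. Blowing them up gives a smooth
projective scheme over $\ZZ[\frac15]$. By \cite{Sc} its $H^3$ has rank $2$ and
belongs to the newform $q+q^2+7q^3+\ldots$ of weight $4$ and level $25$.

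Over $W$ each node lies on a translate of the smooth quadric surface
$\sum x_i=\sum_{i<j}x_ix_j=0$, which is contained in $V$. Blowing up these
surfaces one after another gives a projective small resolution $X$ over $W$
with the same \'etale $H^3$.

We check Definition \ref{defCY} for $X_\kappa$. The exceptional curves have
normal bundle $\cO(-1)^2$, so $\cO$ and $T$ have the same cohomology on
$X_\kappa$ as on $V_\kappa$. The conormal sequence gives $H^0(\Omega^1)=0$. The
$126$ quintic monomials belong to $101$ distinct characters of the group of
diagonal symmetries. So the quintics through the nodes form a space of
dimension $25$, and the independent elements $x_j\,\partial f/\partial x_i$
are a basis. This means $H^0(T)=H^1(T)=0$. By Serre duality $\Omega^1$ has
cohomology only in degree $1$. Therefore the Hodge and de Rham cohomology of
$X$ are torsion free, and $h=0$. The Hasse invariant is the coefficient of
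$x_0\cdots x_4$ in $f$, which is odd. So $X_\kappa$ is ordinary.

The Galois representation on $H^3$ modulo $2$ is unramified outside $2$ and
$5$, and Frobenius at $3$ has odd trace. No cyclic cubic field is unramified
outside $2$ and $5$, so the image is $S_3$. Inertia at $2$ fixes the unit root
vector. Hence the cubic extension of the quadratic subfield ramifies at most
above $5$. The ray class groups modulo $5$ of $\QQ(\sqrt{-1})$ and
$\QQ(\sqrt{\pm5})$ have order prime to $3$. So the quadratic subfield is
$\QQ(\sqrt{\pm2})$ or $\QQ(\sqrt{\pm10})$. Thus the Galois group of $K$ acts
through the cyclotomic character, and $\gamma_5$ acts non-trivially.

By the \'etale comparison theorem (\cite{BMS} thm.~1.8) and the theory of the
field of norms, this representation is the space of $\phi$-invariants of
$N\otimes_R\kappa((\mu))$. It has a basis $v_0,\;w+\vartheta v_0$, where
$\vartheta\in\kappa((\mu))$ satisfies
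$$
\vartheta^2+\vartheta=x,\qquad y_5+(\gamma_5-1)\vartheta=1 .
$$
Modulo $2$ the pole of $x$ has order at most $5$, so that of $\vartheta$ has
order at most $2$. Since $\gamma_5(\mu)=\mu+\mu^4+\mu^5$ modulo $2$, we get
$(\gamma_5-1)\vartheta\in\mu\kappa[[\mu]]$. So $y_5$ takes the value $1$ at
$z=1$. By Lemma \ref{lemwach} the number $\langle e,Fe\rangle=b(1)$ is not
divisible by $8$.
\end{proof}

\begin{remark}\label{remopen}
We have not determined the universal sign in (\ref{eq:euler}); it changes with
the sign convention for $\langle\,,\rangle$. We expect that
$$
p^{-3}\vf(Z)-Z\equiv\pm\frac{\chi}{12}\pmod{2A}
$$
for all $p$. For odd $p$ this is Theorem \ref{thmmain}. For $p=2$ it amounts to
$\delta\equiv\pm\chi/2\bmod4$, which we have not proved. It does hold for
Schoen's quintic, where $\chi=50$ and $\delta$ is odd.
\end{remark}

\end{document}
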